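\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{^{\mathsf{T}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\parabold}[1]{\par\medskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Permanent Chaos of Learning Beyond Zero-sum Games\\ at Every Step-Size}
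\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulations have long suggested that learning in games is often chaotic. For Multiplicative Weights Update (MWU) and its relatives, the known proofs of chaos either need a large step-size, or rest on volume expansion and apply only until the trajectories leave a bounded region. Can chaos last forever, at small step-sizes, in a robust family of games?

We show that it can. There is a neighbourhood of Rock--Paper--Scissors in which \emph{every} game that is not strategically zero-sum is chaotic under Follow-the-Regularized-Leader (FTRL) and optimistic FTRL, for \emph{every} continuous strictly convex regularizer and \emph{every} step-size. Here chaos means positive topological entropy on a compact set of cumulative payoffs. For FTRL the condition on the game is also necessary. For MWU and Optimistic MWU (OMWU) with step-size $\ep\to0$, the entropy is $\Omega(\ep/\log(1/\ep))$, which is optimal up to the logarithm. We deduce that with probability tending to one, a large Gaussian bimatrix game with independent or positively correlated payoffs is chaotic for all these algorithms at once. On the closed strategy space, MWU and OMWU have positive entropy in almost all large games, for any number of players and any correlation strictly between zero-sum and coordination.
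\end{abstract}

\section{Introduction}

When learning algorithms play a game against each other, regret bounds describe their average behavior but say little about the play in a given round. The simulations of Sato, Akiyama and Farmer~\cite{SAF} for Rock--Paper--Scissors (RPS), and of Galla and Farmer~\cite{GF} for random games, suggest that this play is often chaotic. This paper proves that the standard algorithms have lasting chaos in broad families of games, and that no choice of regularizer or constant step-size removes it. Proofs not given in the main text are in the appendix.

\parabold{Chaos.}
Nearby trajectories may separate for a while and then behave regularly. The classical notion that rules this out is \emph{positive topological entropy}: the number of distinguishable trajectories of length $T$ grows exponentially as $T\to\infty$. To predict $T$ rounds of such a system one needs, in the worst case, $\Omega(T)$ bits of the starting point.

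\parabold{Game Decomposition.}
A bimatrix game is the sum of a zero-sum part and a coordination part. The two parts have different roles in our proof. The zero-sum part creates many possible patterns of play. The coordination part makes the cumulative payoffs spread out along some patterns and draw together along others. By alternating between the two kinds, a trajectory can stay in a bounded region forever.

\parabold{Our Contributions.}
We start from the work of Cheung and Tao~\cite{CT}. Extending the volume analysis of Cheung and Piliouras~\cite{CP19,CP20}, they found a family of games of positive measure in which MWU with a small step-size $\ep$ expands small sets at rate $\Omega(\ep^2)$, and a similar family for OMWU. Their guarantee holds as long as the evolving set stays away from the boundary of the strategy space. This restriction matters: in a zero-sum game with a fully mixed equilibrium, every non-equilibrium trajectory of MWU approaches the boundary~\cite{BP18}. So the following question remained.
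\begin{center}
\emph{Are MWU, FTRL and OMWU permanently chaotic, even with small step-sizes,}\\
\emph{in an open set of games? Are such games common?}
\end{center}

\noindent\emph{Bimatrix games.}
Theorem~\ref{thm:main} gives a neighbourhood $\calU$ of RPS among all $3\times3$ games, independent of the algorithms, with the following property. If a game in $\calU$ is not strategically zero-sum, then FTRL and optimistic FTRL have positive entropy on a compact set of cumulative payoffs, for all regularizers and step-sizes. In the remaining games, which have codimension three, FTRL has no such set. Thus, near RPS, this chaos of FTRL is characterized exactly by a game decomposition.

The same games are chaotic for MWU and OMWU, although these algorithms change volume in opposite directions~\cite{CT}. Both have a Lyapunov exponent $\Omega(\ep/\log(1/\ep))$, for an invariant measure on fully mixed strategies. Note that OMWU with a small step-size converges in RPS itself~\cite{DP,WLZL}. With the same step-size it is chaotic in almost every nearby game.

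\smallskip
\noindent\emph{Large and multi-player games.}
Chaos passes from a $3\times3$ subgame to the whole game when the subgame supports a quasi-strict equilibrium (Theorem~\ref{thm:embed}). Almost all large Gaussian bimatrix games with correlation in $[0,1)$ have such a subgame. For MWU and OMWU on the closed strategy space we also cover negative correlation and any number of players (Theorem~\ref{thm:random}).

These results concern entropy. The trajectories that we construct may form a set of measure zero, and we make no claim about a randomly chosen starting point. We do not compute the size of $\calU$.

\parabold{Further Related Work.}
MWU and FTRL are Li--Yorke chaotic in congestion games that reduce to interval maps, once the effective step-size is large enough~\cite{PPP,CFMP,BCF,PGLM}. In continuous time, chaos occurs in specially chosen symmetric games~\cite{AFP,PGLM}. Switching near the boundary of non-zero-sum RPS is studied in~\cite{AC,Ols}. Dagan et al.~\cite{DEEK} show that OMWU can cycle in general-sum games. The evidence for chaos in random games~\cite{GF,SFG} comes from simulation and statistical physics. We know of no earlier proof of positive entropy for MWU or OMWU at all small step-sizes on an open set of games.

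Several of our ingredients have precedents. The link between replicator dynamics near the boundary and best-response dynamics is due to Gaunersdorfer and Hofbauer~\cite{GH}. Cowan~\cite{Cowan} and van Strien and Sparrow~\cite{vSS} found chaos in best-response dynamics, the latter on an open set of games and using the radial projection that we also use. The clock of that system is the logarithm of the number of rounds, so their results do not give positive entropy per round. Bailey and Piliouras~\cite{BP18,BP19} showed that plain updates gain energy in zero-sum games, and Theorem~\ref{thm:main}(b) is their argument. For the loss of energy under optimism, see~\cite{LBPVW}. Controlling a neutral direction by choosing branches of a horseshoe is an idea from partially hyperbolic dynamics~\cite{BBD}. The connection between equilibria of random games and facets of random polytopes is from~\cite{BVV}.

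\section{Preliminary}

\parabold{Normal-Form Games.}
In a bimatrix game $(A,B)$ with mixed strategies $x,y$, the payoff vectors of Players 1 and 2 are $Ay$ and $B\tr x$. As in~\cite{CT}, a matrix is \emph{trivial} if its entries have the form $u_i+v_j$. The game is \emph{strategically zero-sum} if $A+\lambda B$ is trivial for some $\lambda>0$. An equilibrium is \emph{quasi-strict} if every unused action earns strictly less than the used ones. RPS is the game $(Z,-Z)$ with actions in $\zz_3$, where $Z_{j+1,j}=1$, $Z_{j-1,j}=-1$ and $Z_{jj}=0$. We use the Frobenius inner product and norm for matrices.

\parabold{MWU, FTRL and OMWU in Games.}
A \emph{regularizer} is a continuous, strictly convex function $h$ on the closed simplex. Together with a step-size $\ep>0$ it defines the choice map
$Q(p)=\arg\max_x\{\ip px-h(x)/\ep\}$.
Each player has her own regularizer and step-size. From $(p_{-1},q_{-1})=(p_0,q_0)$, the cumulative payoffs and the play evolve by
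\begin{equation}\label{eq:alg}
\begin{aligned}
p_{t+1}&=p_t+Ay_t, &\qquad x_t&=Q_1\big(p_t+\beta(p_t-p_{t-1})\big),\\
q_{t+1}&=q_t+B\tr x_t, & y_t&=Q_2\big(q_t+\beta(q_t-q_{t-1})\big).
\end{aligned}
\end{equation}
This is FTRL if $\beta=0$ and optimistic FTRL if $\beta=1$. The regularizer $\sum_ix_i\log x_i$ gives MWU and OMWU. We put $s=(-1)^\beta$.

Adding a constant to all coordinates of $p$, or of $q$, does not affect the play. The \emph{dual space} $V$ consists of the pairs $z=(p,q)$ modulo these constants. Its norm is the largest difference between two coordinates of one player. Subtracting a linear function from $h$ only translates $V$, so we assume that $h$ vanishes at the vertices of the simplex. A player's \emph{leader} is her action with the largest cumulative payoff. An action \emph{trails by $u$} if its cumulative payoff is $u$ below the leader's.

\parabold{Dynamical Systems, Chaos and Entropy.}
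We define chaos through the mixed strategies that are actually played.

\begin{definition}\label{def:chaos}
System~\eqref{eq:alg} is \emph{chaotic} if there are a bounded set $S\subset V$, a number $H$, and trajectories starting in $S$ and indexed by $\sigma\in\{0,1\}^\nn$, with the following property. For every $n$, if $\sigma$ and $\sigma'$ differ in their first $n$ bits, then the two plays are at $\ell_\infty$-distance at least $1/4$ in some round $t\le Hn$. The chaos is \emph{confined} if these trajectories stay in $S$ forever.
\end{definition}

\begin{proposition}
In a chaotic system, for every $n$ there are two starting points at distance $O(2^{-n/\dim V})$ whose plays differ by $1/4$ within $Hn$ rounds. If the chaos is confined, the map $(z_t,z_{t-1})\mapsto(z_{t+1},z_t)$ has topological entropy at least $(\log2)/H$ on a compact forward-invariant set. For MWU and OMWU this set carries an ergodic measure with a Lyapunov exponent $\Omega(1/(H\dim V))$.
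\end{proposition}

\begin{proof}
The first claim is the pigeonhole principle. For the second, take the closure of the set of visited pairs. The play is uniformly continuous on it, so it contains $2^n$ orbits that are uniformly separated by time $Hn$. For the third, the topological entropy is the supremum of the entropies of ergodic measures~\cite{KH}. For a smooth map, each of these entropies is at most the sum of the positive Lyapunov exponents~\cite{Ruelle}.
\end{proof}

\section{Bimatrix Games}\label{sec:bimatrix}

In this section $(A,B)$ is a $3\times3$ game whose entries are within $\delta$ of those of $(Z,-Z)$. We take $\delta$ below an absolute threshold, which we lower finitely many times. The resulting open set of games is $\calU$. Constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ are absolute unless we say otherwise.

Far from the origin of $V$, each player almost always plays her leader. We therefore compare~\eqref{eq:alg} with the \emph{leader flow}, which has the constant velocity $(Ae_j,B\tr e_i)$ in the \emph{cell} where the leaders are $(i,j)$. A change of leader is a \emph{switch}, and the motion between consecutive switches is a \emph{run}.

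\subsection{Tools for Analyzing Bimatrix Games}

\parabold{First Tool: The Coordination Part and the Radius.}
The game has a unique fully mixed equilibrium $(x^*,y^*)$, within $O(\delta)$ of uniform. Let $\lambda=-\ip AZ/\ip BZ=1+O(\delta)$, and define the \emph{coordination part}
\[
C_{ij}=A_{ij}-(A\tr x^*)_j+\lambda\big(B_{ij}-(By^*)_i\big).
\]
This is $A+\lambda B$ minus a trivial matrix. Trivial matrices are orthogonal to $Z$, so
\begin{equation}\label{eq:C}
Cy^*=0,\qquad C\tr x^*=0,\qquad \ip CZ=0,\qquad \|C\|=O(\delta).
\end{equation}
The game is strategically zero-sum if and only if $C=0$. Indeed, if $A+\lambda'B$ is trivial, then pairing with $Z$ gives $\lambda'=\lambda$, and the only trivial matrix satisfying~\eqref{eq:C} is zero.

The \emph{radius} of $z=(p,q)$ is
\[
r(z)=\tfrac3{20}\Big[\max_ip_i-\ip{x^*}p+\lambda\big(\max_jq_j-\ip{y^*}q\big)\Big]=\Theta(\|z\|).
\]
It is linear on each cell. Along the leader flow,
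\begin{equation}\label{eq:rdot}
\dot r=\tfrac3{20}\,C_{ij}\quad\text{in the cell }(i,j).
\end{equation}

\parabold{Second Tool: A Horseshoe That Steers the Radius.}
Call the cells $(i,i)$ \emph{ties}. In each of the other six cells, RPS has a winner and a loser. We index these cells by a \emph{position} $k\in\zz_6$: the loser plays $k \bmod 3$, and she is Player 1 exactly when $k$ is even. A player with leader $i$ has the \emph{forward gap} $p_i-p_{i+1}$ and the \emph{backward gap} $p_i-p_{i-1}$. Write $(f,g)$ for these gaps of the winner and $(c,d)$ for those of the loser.

In RPS, $(f,g,c,d)$ has velocity $(2,1,-1,-2)$ and $f+g+c+d=20r$. In a tie, each player's gaps have velocity $(-1,1)$. We use two moves, each of which raises the position by one.
\begin{itemize}
\item If $d<2c$, the loser switches after time $d/2$ directly to the winning action. The new gaps are
\[\mD(f,g,c,d)=(0,\ c-d/2,\ f+d,\ g+d/2).\]
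\item If $2c<d<f+4c$, she switches after time $c$ to a tie, and after a further time $d-2c$ to the winning action. The new gaps are
\[\mT(f,g,c,d)=(d-2c,\ 0,\ f+4c-d,\ g+d-c).\]
\end{itemize}
Our two \emph{letters} are the move sequences $\la=\mD\mD\mD\mT$ and $\lb=\mD\mD\mD\mT\mT$, performed from left to right.

In any game in $\calU$, we describe a point in the cell of position $k$ by following its flow line to the hyperplane $g=0$ and recording $\xi=(r,c,d)$ there. We call $\xi$ the \emph{coordinates} and $u=(c,d)/r$ the \emph{shape}. Performing the switches of a letter $\omega$ from position $k$ acts on coordinates by a linear map $M_{k,\omega}$, which depends smoothly on the payoffs. The flow \emph{follows} the letter if it really makes these switches, all runs have positive length, and no gap vanishes apart from the one involved in each switch.

In RPS, $M_{k,\omega}$ preserves $r$ and acts on shapes by an affine map $G_\omega$. The relation $(c',d')=G_\omega(c,d)$ is equivalent to
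\begin{equation}\label{eq:cross}
\begin{aligned}
\la:&\quad c=\frac{8c'+5d+160}{36}, &\quad d'&=\frac{100+2d-4c'}{9};\\
\lb:&\quad c=\frac{8c'+23d+640}{140}, & d'&=\frac{360+2d-13c'}{35}.
\end{aligned}
\end{equation}
Let $\calB=[6,8]\times[7,11]$, $\Sigma_\omega=\calB\cap G_\omega^{-1}(\calB)$ and $\theta=3/4$.

\begin{lemma}\label{lem:shoe}
There is an absolute constant $\rho>0$ such that the following hold in every game in $\calU$.
\begin{enumerate}[(i)]
\item From every position, and every shape at distance at most $\rho$ from $\Sigma_\omega$, the flow follows $\omega$ and then the move $\mD$.
\item Every infinite word $\omega_0\omega_1\cdots$, started at position $0$, has a unique orbit whose shapes $u_k$ all lie in $\calB$, with initial radius $\bar r_0=1$ and initial gap $d=9$. We call it the \emph{reference orbit}. Each $u_k$ is within $O(\delta)$ of $\Sigma_{\omega_k}$.
\item Let $L_k$ be within $O(\delta)$ of the linear part of $G_{\omega_k}$. If vectors $\zeta_k=(\zeta_k^c,\zeta_k^d)$ satisfy $\zeta_{k+1}=L_k\zeta_k+\chi_k$ for $0\le k<n$, then
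\[
|\zeta_k|=O\Big(\theta^k|\zeta_0^d|+\theta^{n-k}|\zeta_n^c|+\sum_j\theta^{|k-j|}|\chi_j|\Big).
\]
For $n=\infty$ and bounded $(\chi_k)$, there is a unique bounded solution with $\zeta^d_0=0$. It satisfies this bound without the first two terms.
\end{enumerate}
\end{lemma}

Any non-zero coordination part lets us prescribe the growth of the radii $\bar r_k$ of the reference orbit, while a fixed fraction of the letters remains free.

\begin{lemma}\label{lem:steer}
There is an absolute constant $m$ with the following property. Let $C\ne0$, $s=\pm1$ and $0<\gamma\le\|C\|/m$. Then there are infinite words $\omega^\sigma$, $\sigma\in\{0,1\}^\nn$, whose reference orbits satisfy
\begin{equation}\label{eq:ref}
|\log\bar r_k+s\gamma k|\le3\qquad\text{for all }k.
\end{equation}
If $\sigma,\sigma'$ differ in their first $n$ bits, then $\omega^\sigma,\omega^{\sigma'}$ differ in their first $mn$ letters.
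\end{lemma}

\parabold{Third Tool: The Lag of an Algorithm.}
Whatever the regularizer and step-size, FTRL in effect makes each switch a fraction of a round late. Optimistic FTRL makes it a fraction of a round early.

\begin{lemma}\label{lem:lag}
Fix the game, the algorithms and $\mu>0$. There is $\ell_0>0$ such that the following holds uniformly as $R\to\infty$. Let $1\le t_0<t_1\le t_0+R/\mu$ be integers, and let $\bar z$ be the leader flow with $\bar z(t_0)=z_{t_0}$. Suppose that on $[t_0,t_1]$ it makes a single switch, at a time $\tau\in[t_0+\mu R,\,t_1-\mu R]$, from velocity $v$ to velocity $v'$. Suppose that every action that never leads on this interval trails by at least $\mu R$ throughout. Then
\[
z_{t_1}=\bar z(t_1)+\ell\,(v-v')+o(1),\qquad\text{where }\ \ell_0\le s\ell\le1.
\]
Up to $o(1)$, the play in these rounds moves monotonically along the edge from the old pure profile to the new one.
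\end{lemma}

A late switch increases the radius and an early switch decreases it. To state this for a whole letter, interpolate the trajectory $z_t$ linearly. A \emph{checkpoint} is a moment at which it lies on the hyperplane $d=2g$ in a cell that is not a tie. In RPS this hyperplane bisects the first run of each letter.

\begin{lemma}\label{lem:letter}
There are an absolute constant $K\ge1$, and constants $\ell_1\in(0,1)$ and $R_0\ge1$ depending on the game and algorithms, with the following property. Suppose that a checkpoint in position $k$ has coordinates $\xi$, with radius $r\ge R_0$ and shape within $\rho$ of $\Sigma_\omega$. Then the play passes through the profiles of $\omega$ as in Lemma~\ref{lem:lag}. After $O(r)$ rounds it reaches a checkpoint with coordinates $M_{k,\omega}\xi+\eta$, where
\[
s\eta\in\calE:=\{e\in\rr^3:\ \ell_1\le r(e)\le K,\ |e|\le K\,r(e)\}
\]
and $r(e)$ denotes the first coordinate. If the first checkpoint depends continuously on $z_0$, so does the second.

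For MWU or OMWU with a common step-size $\ep\to0$, one can take $\ell_1=\Omega(1)$ and $R_0=O(\ep^{-1}\log(1/\ep))$.
\end{lemma}

\parabold{A Simple Example.}
In the games of~\cite{SAF}, a tie pays $a_1$ to Player 1 and $a_2$ to Player 2. Then $C=(a_1+a_2)(I-\frac13\mathbf1\mathbf1\tr)$. If $a_1+a_2>0$, the radius grows exactly when more than a third of the time is spent in ties. In RPS, the letter $\la$ fixes $(f,c,d)=(1,3,4)$ and spends $1/7$ of its time in ties. The letter $\lb$ fixes $(5,6,8)$ and spends $2/5$. So for small $a_1,a_2$, repeating $\la$ shrinks the radius and repeating $\lb$ enlarges it. For MWU we mix the letters so that the radius shrinks by $e^{-\gamma}$ per letter on average. The lag adds a bounded positive amount per letter, and the two effects balance at a radius of order $1/\gamma$.

\subsection{Results for Bimatrix Games}

\begin{theorem}\label{thm:main}
There is an open neighbourhood $\calU$ of RPS in the space of $3\times3$ bimatrix games such that the following hold for every $(A,B)\in\calU$.
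\begin{enumerate}[(a)]
\item If the game is not strategically zero-sum, then FTRL and optimistic FTRL have confined chaos, for all regularizers and all step-sizes. For MWU and OMWU with a sufficiently small common step-size $\ep$, one can take $H=O(\ep^{-1}\log(1/\ep))$.
\item If the game is strategically zero-sum, then FTRL has zero topological entropy on every compact forward-invariant subset of $V$. In particular it has no confined chaos.
\end{enumerate}
\end{theorem}

One round of MWU or OMWU multiplies the distance between two states $(z_t,z_{t-1})$, in the maximum norm, by at most $1+O(\ep)$. So the bound on $H$ is optimal up to the logarithm.

\begin{proof}[Proof of (a)]
Let $\gamma$ be a small absolute multiple of $\min\{\|C\|,\ell_1/R_0\}$. Fix $\sigma$, and let $\omega=\omega^\sigma$ be the word of Lemma~\ref{lem:steer} for $s=(-1)^\beta$. Let $M_k$ be the linear map of its $k$-th letter, and let $u_k,\bar r_k$ describe its reference orbit.

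\smallskip
\emph{Step 1: every sequence of errors admits a bounded solution.}
For suitable $R_-=\Omega(\ell_1/\gamma)$ and $R_+=O(1/\gamma)$, let $\calG_k$ be the compact set of coordinates with radius in $[R_-,R_+]$ and shape within $\rho$ of $\Sigma_{\omega_k}$. We claim that for every sequence $(\eta_k)$ in $s\calE$, the recursion
\begin{equation}\label{eq:rec}
\xi_{k+1}=M_k\xi_k+\eta_k
\end{equation}
has a solution with $\xi_k\in\calG_k$ for all $k$, such that $\xi_0$ depends continuously on $(\eta_k)$ in the product topology.

Write $\xi_k=r_k(1,u_k)+(0,\zeta_k)$ and $w_k=s\,r(\eta_k)\in[\ell_1,K]$. Since $M_k(1,u_k)=(\bar r_{k+1}/\bar r_k)(1,u_{k+1})$, the recursion becomes triangular:
\[
\zeta_{k+1}=L_k\zeta_k+\chi_k,\qquad
r_{k+1}=\frac{\bar r_{k+1}}{\bar r_k}\,r_k+sw_k+\alpha_k(\zeta_k).
\]
Here $\chi_k$ is linear in $\eta_k$ and $|\chi_k|=O(w_k)$. As $M_k$ is within $O(\delta)$ of its value in RPS, the matrix $L_k$ is as in Lemma~\ref{lem:shoe}(iii), and the linear form $\alpha_k$ has norm $O(\delta)$. Take the bounded solution $(\zeta_k)$ of that lemma, so that
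\[
|\zeta_k|=O\Big(\sum_i\theta^{|k-i|}w_i\Big)=O(1).
\]
Let $J_k=\{0,\dots,k-1\}$ if $s=1$, and $J_k=\{k,k+1,\dots\}$ if $s=-1$. The second recursion is solved by
\[
r_k=\sum_{j\in J_k}\frac{\bar r_k}{\bar r_{j+1}}\big(w_j+s\,\alpha_j(\zeta_j)\big)
+\begin{cases}\bar r_k\,\ell_1/\gamma&\text{if }s=1,\\0&\text{if }s=-1.\end{cases}
\]
By~\eqref{eq:ref}, $\bar r_k/\bar r_{j+1}=\Theta(e^{-\gamma|k-j|})$ for $j\in J_k$. Put $W_k=\sum_{j\in J_k}e^{-\gamma|k-j|}w_j$. The terms $w_j$ contribute $\Theta(W_k)$. The terms $\alpha_j(\zeta_j)$ contribute at most
\[
O(\delta)\sum_{j\in J_k}\sum_i e^{-\gamma|k-j|}\theta^{|j-i|}w_i=O(\delta)(W_k+1).
\]
To see this, use $e^{-\gamma|k-j|}\le e^{-\gamma|k-i|}e^{\gamma|i-j|}$ and $\theta e^\gamma\le0.9$ when $i\in J_k$. The pairs with $i\notin J_k$ sum to $O(1)$.

So for $\delta$ below an absolute threshold, the sum over $J_k$ lies between $\Omega(W_k)-O(1)$ and $O(W_k+1)$. For both signs of $s$ we get $\Omega(\ell_1/\gamma)\le r_k\le O(1/\gamma)$. The shape of $\xi_k$ is $u_k+\zeta_k/r_k$, which is within $O(\delta+\gamma/\ell_1)\le\rho$ of $\Sigma_{\omega_k}$. All the series converge uniformly in $(\eta_k)$, which gives continuity. This proves the claim. By the choice of $\gamma$, we have $R_-\ge R_0$.

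\smallskip
\emph{Step 2: a true trajectory.}
Each $\xi\in\calG_0$ determines a starting point $z_0$, namely the checkpoint in position $0$ with coordinates $\xi$. Put $D_0=\calG_0$ and $\Xi_0(\xi)=\xi$. Given the compact set $D_k$, Lemma~\ref{lem:letter} defines on it the coordinates $\Xi_{k+1}$ of the next checkpoint. It also gives a continuous error $\eta_k=\Xi_{k+1}-M_k\Xi_k$ with values in $s\calE$. Let
\[
D_{k+1}=\{\xi\in D_k:\ \Xi_{k+1}(\xi)\in\calG_{k+1}\}.
\]
The set $s\calE$ is compact and convex. By Tietze's theorem and nearest-point projection, $\eta_k$ extends to a continuous map $\rr^3\to s\calE$. If $D_k$ is empty, take a constant map.

Let $\Psi(\xi)$ be the initial value of the solution in Step 1 for the errors $(\eta_k(\xi))_k$. The map $\Psi:\rr^3\to\calG_0$ is continuous and bounded, so it has a fixed point $\xi$ by Brouwer's theorem. Let $(\xi_k)$ be the corresponding solution of~\eqref{eq:rec}. Then $\xi\in D_0$ and $\Xi_0(\xi)=\xi_0$. If $\xi\in D_k$ and $\Xi_k(\xi)=\xi_k$, then $\eta_k(\xi)$ is the true error, so $\Xi_{k+1}(\xi)=\xi_{k+1}\in\calG_{k+1}$ and $\xi\in D_{k+1}$.

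By induction this trajectory realizes the whole word $\omega^\sigma$. It spends $O(R_+)$ rounds on each letter and satisfies $\|z_t\|=O(R_+)$ for all $t$.

\smallskip
\emph{Step 3: separation.}
Let $\pi_0,\pi_1,\dots$ be the pure profiles prescribed by $\omega^\sigma$, and let $t_j$ be a round in the middle of the run of $\pi_j$. Say that a play \emph{shows} a profile if both of its actions have probability above $2/3$. By Lemma~\ref{lem:lag}, whenever our trajectory shows a profile in round $t$, that profile is $\pi_{\nu(t)}$, for a non-decreasing index $\nu$ with $\nu(t_j)=j$. In round $t_j$ the play is within $1/20$ of $\pi_j$, provided that $R_0$ is large enough.

Use primes for a second trajectory. Suppose that $t_j\le t_j'$ and that the two plays are less than $1/4$ apart up to round $t_j$. Then the second play shows $\pi_0,\dots,\pi_j$ in rounds $t_0,\dots,t_j$. Consecutive profiles differ, so $j\le\nu'(t_j)\le\nu'(t_j')=j$. Hence $\pi_j'=\pi_j$.

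If $\sigma,\sigma'$ differ in their first $n$ bits, the words differ in their first $mn$ letters. After the common prefix $\mD\mD\mD\mT$ of the two letters, the next profile is a tie exactly when the letter is $\lb$. So $\pi_j\ne\pi'_j$ for some $j=O(n)$, and the plays differ by $1/4$ within $O(nR_+)$ rounds. Thus $H=O(1/\gamma)$. The bound for MWU and OMWU follows from the last part of Lemma~\ref{lem:letter}.
\end{proof}

\begin{proof}[Proof of (b)]
Let $h^*(p)=\max_x\{\ip px-h(x)/\ep\}$ for each player, and let
\[
\Phi(z)=h_1^*(p)-\ip{x^*}p+\lambda\big(h_2^*(q)-\ip{y^*}q\big).
\]
Using $x_t,y_t$ as candidates in the maxima gives $\Phi(z_{t+1})-\Phi(z_t)\ge x_t\tr Cy_t=0$. The maximizers are unique, so equality forces $(x_{t+1},y_{t+1})=(x_t,y_t)$. Under an invariant probability measure with compact support, equality holds almost surely for all $t$. Almost every trajectory then has constant velocity and is bounded, so it is a fixed point. Every such measure has zero entropy, and the variational principle completes the proof.
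\end{proof}

\section{Large and Multi-Player Games}\label{sec:large}

Adding constants to the columns of $A$ or to the rows of $B$ does not change~\eqref{eq:alg} on $V$. Multiplying one player's payoffs by a positive number amounts to changing her step-size. Call a $3\times3$ game \emph{good} if these operations turn it into a game in $\calU$ that is not strategically zero-sum. Good games form a non-empty open set, and Theorem~\ref{thm:main}(a) gives confined chaos in all of them.

\begin{theorem}\label{thm:embed}
Suppose that a bimatrix game has a good $3\times3$ subgame whose fully mixed equilibrium is a quasi-strict equilibrium of the whole game. Then FTRL and optimistic FTRL are chaotic in the whole game, for all regularizers and all step-sizes.
\end{theorem}

\parabold{Random Games.}
In an $N$-player game, let $U_t$ be a player's vector of expected payoffs in round $t$. MWU and OMWU take the form $x_{t+1,i}\propto x_{t,i}\exp(\ep[(1+\beta)U_{t,i}-\beta U_{t-1,i}])$. So they define continuous maps on the \emph{closed strategy space}. For MWU this is the product of the closed simplices, and for OMWU it consists of pairs of consecutive profiles.

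\begin{theorem}\label{thm:random}
\begin{enumerate}[(a)]
\item Fix $\Gamma\in[0,1)$. In an $n\times n$ game, let the pairs $(A_{ij},B_{ij})$ be independent, each jointly Gaussian with standard marginals and correlation $\Gamma$. With probability $1-o(1)$ as $n\to\infty$, FTRL and optimistic FTRL are chaotic, simultaneously for all regularizers and step-sizes.
\item Fix $N\ge2$, and let each of $N$ players have $n\ge3$ actions. Draw the payoff vectors of the pure profiles independently from a fixed law. Suppose that the joint law of the first two payoffs has a support with non-empty interior. With probability at least $1-\exp(-c_0n^N)$, MWU and OMWU have positive topological entropy on the closed strategy space, simultaneously for all step-sizes. Here $c_0>0$ depends only on the law.
\end{enumerate}
\end{theorem}

Part (b) includes Gaussian bimatrix games with any $\Gamma\in(-1,1)$, which is the ensemble of~\cite{GF} without its zero-sum and coordination endpoints. Its conclusion is weaker than that of (a). In (b) the chaos lies on a face of the strategy space, whereas in (a) it arises from a bounded set of initial cumulative payoffs.

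\appendix

\section{Proofs in Section~\ref{sec:bimatrix}}

\begin{proof}[Proof of Lemma~\ref{lem:shoe}]
In RPS, the letter $\la$ acts as follows:
\begin{equation}\label{eq:chain}
\begin{aligned}
(f,0,c,d)&\xrightarrow{\mD}\big(0,\ c-\tfrac d2,\ f+d,\ \tfrac d2\big)
\xrightarrow{\mD}\big(0,\ f+\tfrac{3d}4,\ \tfrac d2,\ c-\tfrac d4\big)\\
&\xrightarrow{\mD}\big(0,\ \tfrac{5d}8-\tfrac c2,\ c-\tfrac d4,\ f+\tfrac c2+\tfrac{5d}8\big)\\
&\xrightarrow{\mT}\big(f-\tfrac{3c}2+\tfrac{9d}8,\ 0,\ \tfrac{7c}2-\tfrac{13d}8-f,\ f-c+\tfrac{3d}2\big).
\end{aligned}
\end{equation}
Put $f=20-c-d$, and apply one more $\mT$ for $\lb$. This gives
\[
G_\la(c,d)=\big(\tfrac{9c}2-\tfrac{5d}8-20,\ 20-2c+\tfrac d2\big),\qquad
G_\lb(c,d)=\big(\tfrac{35c}2-\tfrac{23d}8-80,\ 40-\tfrac{13c}2+\tfrac{9d}8\big),
\]
which is~\eqref{eq:cross}. For $(c',d)\in\calB$, formula~\eqref{eq:cross} puts $(c,d')$ in
\begin{equation}\label{eq:ranges}
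[6.75,\,7.75]\times[9.1,\,10.9]\ \text{ for }\la,\qquad
[6.06,\,6.84]\times[7.7,\,8.7]\ \text{ for }\lb.
\end{equation}
Both rectangles lie in the interior of $\calB$.

(i) A sequence of moves is followed if, in every state along it, the three gaps that are not identically zero are positive. On $\calB$ we have $f\ge1$ and $d/2<c<5d/4$. This covers the three moves $\mD$ in~\eqref{eq:chain}. For a shape in $\Sigma_\omega$, the final shape $(c',d')$ lies in $\calB$, which covers the last $\mT$ and the next $\mD$. The state between the two moves $\mT$ of $\lb$ is
\[
(60-2c'-5d',\ 0,\ c'+2d'-20,\ c'+3d'-20).
\]
Its three gaps are positive because $c'\in[6,8]$ and $d'\in[7.7,8.7]$. The sets $\Sigma_\omega$ are compact, so these strict inequalities persist for nearby shapes and games.

(ii) In the perturbed game, each shape map differs from $G_\omega$ by $O(\delta)$ in $C^1(\calB)$. So the orbit equations are~\eqref{eq:cross} for $(c_k,d_{k+1})$ in terms of $(c_{k+1},d_k)$, plus functions of $u_k$ with $C^1$-norm $O(\delta)$. By~\eqref{eq:ranges}, the right-hand sides map the set of sequences in $\calB$ with $d_0=9$ into itself. In each formula of~\eqref{eq:cross}, the absolute values of the two coefficients sum to at most $2/3$. Hence this map is a contraction in the supremum norm. Its fixed point is the reference orbit. Dropping the $O(\delta)$ term from the equation for $c_k$ gives a point of $\Sigma_{\omega_k}$ within $O(\delta)$ of $u_k$.

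(iii) Solve the $k$-th equation for $(\zeta_k^c,\zeta_{k+1}^d)$ in terms of $(\zeta_{k+1}^c,\zeta_k^d)$ and $\chi_k$. The system becomes $\zeta=P\zeta+\tilde\chi$. Here $\tilde\chi$ consists of the boundary values $\zeta_0^d,\zeta_n^c$ and of terms of size $O(|\chi_k|)$ at the indices $k,k+1$. The operator $P$ links only indices at distance at most one, and its supremum norm is at most $2/3+O(\delta)\le\theta$. The series $\zeta=\sum_{i\ge0}P^i\tilde\chi$ gives all the claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:steer}]
For a piece of an orbit, let $\Pi_{ij}$ be the time that it spends in the cell $(i,j)$. By~\eqref{eq:rdot}, the radius changes by $\frac3{20}\ip C\Pi$.

\smallskip
\emph{Four closed orbits of RPS.}
The letter $\la$ spends time $3c/2+3d/8$ outside ties. The tie in a move $\mT$ lasts as long as the first entry of its output. In terms of $(f,c,d)$, formula~\eqref{eq:chain} gives
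\begin{gather*}
(5,6,8)\xrightarrow{\la}(5,3,11)\xrightarrow{\mT}(5,6,8),\\
(32,48,56)\xrightarrow{\la}(23,45,68)\xrightarrow{\la}(32,24,80)\xrightarrow{\mT}(32,48,56).
\end{gather*}
These are orbits of the words $\lb$ and $\la\lb$, and their shapes at the start of each letter lie in $\calB$.

The first has five moves, ties of lengths $5,5$, and time $12+3$ outside ties. So $\lb^6$ gives a closed orbit of duration $150$, which spends time $20$ in each of the three ties. The second has nine moves and time $93+93+24$ outside ties. Its ties have lengths $23,32,32$. They occur in moves $4,8,9$, and hence at three different actions. So $(\la\lb)^2$ gives a closed orbit of duration $594$ with tie times $46,64,64$. Rotating the actions gives three such orbits.

Let $\calW$ be the space of symmetric $3\times3$ matrices with zero row sums. Taking the diagonal is an isomorphism from $\calW$ to $\rr^3$. For a closed orbit of duration $T$, the matrix $Z$ sends the vectors of row sums and of column sums of $\Pi$ to constant vectors. So all these sums equal $T/3$, and
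\[
\hat\Pi=\tfrac12(\Pi+\Pi\tr)-\tfrac T9\mathbf1\mathbf1\tr\in\calW.
\]
For $C'\in\calW$ we have $\ip{C'}\Pi=\ip{C'}{\hat\Pi}$. The diagonals of our four matrices $\hat\Pi$ are
\[
\tfrac{10}3(1,1,1),\qquad-(20,2,2),\qquad-(2,20,2),\qquad-(2,2,20).
\]
They span $\rr^3$, and a combination of them with positive coefficients is zero. So every non-zero $C'\in\calW$ pairs positively with one of the four matrices and negatively with another. By compactness, both pairings can be taken of size $\Omega(\|C'\|)$.

If a matrix has zero row and column sums, its antisymmetric part is a multiple of $Z$. If it is also orthogonal to $Z$, it therefore lies in $\calW$. By~\eqref{eq:C}, $C$ is within $O(\delta)\|C\|$ of $\calW$. Hence for each sign, one of the four closed orbits has $\pm\ip C\Pi=\Omega(\|C\|)$.

\smallskip
\emph{Blocks.}
Given a position, a first letter and a sign, we build a \emph{block} of $m$ letters. After the first letter, use at most five letters $\lb$ to reach the starting position of the closed orbit with that sign. This is possible because $\lb$ lowers the position by one. Then repeat the word of that orbit until there are $m$ letters.

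Consider any reference orbit while it traverses the block. By Lemma~\ref{lem:shoe}(iii), its $k$-th shape in the repeated part is within $O(\theta^k+\theta^{m-k}+\delta)$ of the corresponding shape of the closed orbit. Its radius changes by a factor $1+O(m\delta)$. The lengths of the runs are linear in the coordinates, with coefficients within $O(\delta)$ of those in RPS. So the relative change of the radius over the block satisfies
\[
\pm\Delta r/r\ \ge\ \big(\Omega(m)-O(1)-O(m^2\delta)\big)\|C\|.
\]
Fix a large absolute $m$, and then lower the threshold on $\delta$. We obtain $\pm\Delta\log r\ge\|C\|$ over the block, and $|\Delta\log r|\le1/2$ over any number of its letters.

\smallskip
\emph{Choosing the blocks.}
Let $X_k=\log\bar r_k+s\gamma k$. Since $\gamma m\le\|C\|\le1/2$, a positive block changes $X$ by an amount in $[0,1]$, and a negative block by an amount in $[-1,0]$.

If two infinite words share their first $k$ letters, then by Lemma~\ref{lem:shoe}(iii) their shapes at step $j\le k$ differ by $O(\theta^{k-j})$. The number $\log(\bar r_{j+1}/\bar r_j)$ is an $O(\delta)$-Lipschitz function of $u_j$. So their values of $X_k$ differ by $O(\delta)\le1$.

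Suppose that $n$ blocks have been chosen, and that $X_{mn}\in[-2,1]$ for every infinite continuation. If all these values are negative, append a positive block. Otherwise they all lie in $[-1,1]$, and we append a negative block. In both cases $X_{m(n+1)}\in[-2,1]$ for every continuation, and $|X|\le3$ inside the block. The next bit of $\sigma$ selects the first letter of the block. This defines $\omega^\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lag}]
In this proof, constants may depend on the algorithms and on $\mu$. Absorb $\ep$ into $h$. We need three facts.

\begin{enumerate}[(F1)]
\item \emph{An action that trails by $u$ has probability $o(1/u)$ as $u\to\infty$.} Let $x=Q(p)$, and obtain $\tilde x$ by moving the mass $x_k$ of that action to the leader. Optimality gives $ux_k\le h(\tilde x)-h(x)$. So $x_k=O(1/u)$, and then $ux_k\to0$ by uniform continuity of $h$.
\item \emph{The function $h^*$ is convex and $C^1$, with gradient $Q$. If all actions but one trail by amounts tending to infinity, then $h^*(p)=\max_ip_i+o(1)$.} The first part is standard for strictly convex $h$. The second follows from (F1), since $h$ vanishes at the vertices.
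\item \emph{If all actions but $i,i'$ trail by amounts tending to infinity, then $Q(p)_{i'}=\varphi(p_{i'}-p_i)+o(1)$ uniformly.} Here $\varphi$ is the choice map of $h$ restricted to the edge $\{i,i'\}$. It is continuous and non-decreasing, with limits $0$ and $1$. To prove the claim, pass to a subsequence on which $Q(p)$ converges and $p_{i'}-p_i\to u\in[-\infty,\infty]$. By (F1), the limit of $Q(p)$ lies on the edge, and it is the correct vertex if $u$ is infinite. If $u$ is finite, comparison with any point of the edge shows that the limit maximizes $ux_{i'}-h(x)$ there.
\end{enumerate}

By symmetry, let Player 1 switch from $i$ to $i'$ while Player 2 has the leader $j$. Put $\kappa=A_{i'j}-A_{ij}\ge1/2$. The component $\bar p$ of the flow is affine in time, with $\bar p_{i'}(t)-\bar p_i(t)=\kappa(t-\tau)$.

Suppose that $\|z-\bar z\|\le\mu R/4$ has held from round $t_0$ up to some round. By (F1), in all rounds $t$ from $t_0-1$ up to that one, $y_t=e_j+o(1/R)$, and $x_t$ puts mass $o(1/R)$ outside $\{i,i'\}$. Hence $p_{t+1}=\bar p(t+1)+o(1)$. By (F1) again, $x_{t,i'}$ differs from the indicator of $t\ge\tau$ by $O(1/(1+|t-\tau|))$. So $q_{t+1}=\bar q(t+1)+O(\log R)$. By induction, all these estimates hold up to round $t_1$.

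Let $P(u)$, for real $u\in[t_0,t_1]$, be the linear interpolation of the vectors $p_t+\beta(p_t-p_{t-1})$. Then
\[
\dot P=Ae_j+o(1/R),\qquad P(u)=\bar p(u+\beta)+o(1).
\]
Let $X(u)=Q_1(P(u))_{i'}$, so that $X(t)=x_{t,i'}$ at integers. The derivative of $h_1^*(P(u))$ is $A_{ij}+\kappa X(u)+o(1/R)$. Integrate it and apply (F2) at both ends. This gives
\begin{equation}\label{eq:int}
\int_{t_0}^{t_1}X(u)\,du=t_1+\beta-\tau+o(1).
\end{equation}
Define
\[
L=\sum_{t=t_0}^{t_1-1}\int_t^{t+1}\big(X(u)-X(t)\big)\,du,\qquad
L'=\sum_{t=t_0}^{t_1-1}\int_t^{t+1}\big(X(t+1)-X(u)\big)\,du.
\]
Then $L+L'=X(t_1)-X(t_0)=1+o(1)$. As $h_1^*$ is convex along each segment of $P$, every summand is at least $-o(1/R)$.

By (F3), $X(u)=\varphi(\kappa(u+\beta-\tau))+o(1)$ uniformly. This already proves the last sentence of the lemma. Fix an integer $W>3$ with $\varphi(\kappa(W-3))>\varphi(-\kappa(W-3))$, and consider the summands with $|t-\lfloor\tau\rfloor|\le W$. Replacing $X(u)$ by $\varphi(\kappa(u+\beta-\tau))$ changes their sum by $o(1)$. For each of $L$ and $L'$, the resulting sum is a continuous, strictly positive function of $\tau-\lfloor\tau\rfloor\in[0,1]$. There are finitely many kinds of switch. So for some $\ell_0>0$ and all large $R$, we have $\ell_0\le L\le1-\ell_0$.

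Put $\ell=L-\beta$, so that $\ell_0\le s\ell\le1$. By~\eqref{eq:int},
\[
\sum_{t=t_0}^{t_1-1}x_{t,i'}=t_1-\tau-\ell+o(1).
\]
The flow plays $i'$ for time $t_1-\tau$. Hence $q_{t_1}=\bar q(t_1)+\ell B\tr(e_i-e_{i'})+o(1)$. Since $v-v'=(0,B\tr(e_i-e_{i'}))$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:letter}]
Consider the leader flow through the checkpoint. By Lemma~\ref{lem:shoe}(i) and compactness, the runs of the letter, and the run that follows it, last $\Theta(r)$. From the middle third of one run through the middle third of the next, all actions that do not lead trail by $\Omega(r)$. These bounds survive displacements of size $O(1)$ when $r$ is large.

Start at the first round after the checkpoint. Apply Lemma~\ref{lem:lag} to each of the at most seven switches, with $R=r$ and an absolute $\mu$. Each time, restart the flow from the true trajectory in the middle of a run. The flow acts linearly on flow lines, so the final coordinates are $M_{k,\omega}\xi+\eta$ with
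\[
\eta=\sum_n\ell^{(n)}b_n+o(1),\qquad \ell_0\le s\ell^{(n)}\le1.
\]
Here $b_n=O(1)$ is the effect on the final coordinates of the displacement $v-v'$ after the $n$-th switch.

In RPS the flow preserves the radius. So $r(b_n)$ is the value at $v-v'$ of the linear function that represents $r$ in the new cell. That function vanishes at $v'$. It exceeds the function for the old cell by $\frac3{20}(p_{i'}-p_i)$, in the notation of the previous proof, and the function for the old cell vanishes at $v$. Thus $r(b_n)=3\kappa/20\ge3/20$. In nearby games $r(b_n)\ge1/10$. For large $r$ this gives $s\eta\in\calE$, with $\ell_1=\ell_0/20$ and an absolute $K$.

In the middle third of the last run, the trajectory is within $O(1)$ of the original flow. By (F1), its velocity there is within $o(1)$ of that of the flow. So $d-2g$ decreases at rate at least $3$. It has a unique zero there, within time $O(1)$ of the zero for the flow. This zero is the next checkpoint, and it depends continuously on $z_0$.

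Finally, consider MWU or OMWU with a small step-size $\ep$, and let $R\ge1/\ep$. An action that trails by $u$ has probability at most $e^{-\ep u}$, and $\varphi(u)=1/(1+e^{-\ep u})$. In the proof of Lemma~\ref{lem:lag}, the bound $O(\log R)$ can be replaced by $O(1/\ep)$. All the $o(\cdot)$ errors, even when summed over the rounds, are $O(R^2e^{-\Omega(\ep R)})$. The constants in these bounds are absolute. Up to such an error, $L-L'$ is twice the error of the trapezoid rule for a translate of $u\mapsto\varphi(\kappa u)$, which is $O(\int|\varphi''|)=O(\ep)$. So $\ell_0=1/4$ works once $R$ is a large absolute multiple of $\ep^{-1}\log(1/\ep)$.
\end{proof}

\section{Proofs in Section~\ref{sec:large}}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Constants may now depend on the game. Normalize the payoffs so that the subgame $I\times J$ lies in $\calU$. We repeat the proof of Theorem~\ref{thm:main}(a), with $z$ denoting the cumulative payoffs of the actions in $I$ and $J$. Every other action starts $\Lambda R_+$ below its player's leader, where $\Lambda$ is a large constant. The proofs of Lemmas~\ref{lem:lag} and~\ref{lem:letter} allow additional actions, provided that they trail by at least $R_+$. So it suffices to show that they do so for as long as $\|z\|=O(R_+)$.

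Suppose that they have done so before round $t$. By (F1), their total probability over those rounds is at most $\alpha t$, where $\alpha\to0$ as $\gamma\to0$. Let $Y=\sum_{t'<t}y_{t'}$. Its entries sum to $t$, and the entries of $AY$ in $I$ agree up to $O(R_+)$. The linear system that defines $y^*$ is invertible, so
\[
Y=ty^*+O(R_++\alpha t).
\]
Against $y^*$, every action outside $I$ earns at least some $\Delta>0$ less than the actions in $I$. So by round $t$ it has gained at most $-\Delta t+O(R_++\alpha t)$ on each of them. For small $\gamma$ this is at most $O(R_+)$, with a constant independent of $\Lambda$. For large $\Lambda$ the action still trails by $R_+$ in round $t$. The same holds for Player 2, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(a)]
Fix a good game $(A^\circ,B^\circ)=(Z+E,-Z+E)$, where $E$ is a small non-zero multiple of $I-\frac13\mathbf1\mathbf1\tr$. All its row and column sums are zero. Let $\alpha>0$ be a small constant, depending on $\Gamma$, such that all games within $\alpha$ of $(A^\circ,B^\circ)$ are good. We will define when a $3\times3$ subgame is \emph{special}, in terms of its own entries only, so that the following hold.
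\begin{enumerate}[(S1)]
\item A special subgame is good. Each of its entries satisfies $A_{ij}+B_{ij}\ge b_n$, for a threshold with $\Pr[A_{11}+B_{11}\ge b_n]\le n^{-2/3+O(\alpha)}$.
\item The number $X$ of special subgames satisfies $\mathbb EX\to\infty$.
\item Given the entries of a special subgame, its fully mixed equilibrium is a quasi-strict equilibrium of the whole game with probability $1-o(1)$, uniformly.
\end{enumerate}
These properties suffice. Subgames without a common entry are independent. There are $O(n^{12-a-b})$ pairs of subgames with $a$ common rows and $b$ common columns, and each pair covers $18-ab$ entries. Let $1\le a,b\le3$ and $(a,b)\ne(3,3)$. By (S1), the expected number of such pairs with both members special is
\[
O\big(n^{2ab/3-a-b+O(\alpha)}\big)=O\big(n^{-1+O(\alpha)}\big)=o(1).
\]
So $\operatorname{Var}X\le\mathbb EX+o(1)$, and by (S2), $X\ge\frac12\mathbb EX$ with probability $1-o(1)$. By (S3) and Markov's inequality, with probability $1-o(1)$ fewer than $\frac12\mathbb EX$ special subgames fail to give a quasi-strict equilibrium. Theorem~\ref{thm:embed} then applies.

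\smallskip
\emph{Case $\Gamma>0$.}
Let $m_n^2=\frac23(1-\alpha)(1+\Gamma)\log n$. A subgame is special if it is within $\alpha$ of $(A^\circ,B^\circ)$ after $m_n$ is subtracted from all its payoffs. At bounded distance from $(m_n,m_n)$, the Gaussian density is
\[
\exp\big(-m_n^2/(1+\Gamma)+O_\Gamma(m_n)\big)=n^{-2(1-\alpha)/3+o(1)}.
\]
So $\mathbb EX=n^{6\alpha+o(1)}$. Property (S1) holds with $b_n=2m_n-5$, since $A_{11}+B_{11}$ has variance $2+2\Gamma$. Given the subgame, the payoff of an outside action against its equilibrium is a centred Gaussian of variance $1/3+O(\alpha)$. It reaches the equilibrium payoff $m_n+O(1)$ with probability at most $n^{-1-\Gamma+O(\alpha)}=o(1/n)$. This gives (S3).

\smallskip
\emph{Case $\Gamma=0$.}
The three rows of $A$ in the subgame are independent standard Gaussian points of $\rr^3$. Write them as $\varrho\nu+w_i$, where $\varrho>0$ is the distance of their plane from the origin, $\nu$ is its unit normal, and $w_i\perp\nu$. By the affine Blaschke--Petkantschin formula~\cite[Section 7.2]{SW}, the Jacobian of this parametrization is a constant times the area of the triangle $w_1w_2w_3$. So $\varrho$ has density proportional to $e^{-3\varrho^2/2}$ and is independent of $(\nu,w_1,w_2,w_3)$.

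Let $\bar\Phi$ be the standard Gaussian tail, and define $\varrho_n$ by $\bar\Phi(\varrho_n)=n^{-1}(\log n)^{-1/6}$. Then $\varrho_n^2\sim2\log n$. Call the subgame special if
\begin{itemize}
\item $\varrho>\varrho_n$;
\item $\nu$ is within $\alpha$ of $\mathbf1/\sqrt3$, and the matrix with rows $w_i$ is within $\alpha$ of $A^\circ$;
\item the same conditions hold for the columns of $B$ and $B^\circ$.
\end{itemize}
The second condition has a positive probability that does not depend on $n$. The first has probability
\[
2\bar\Phi(\sqrt3\varrho_n)=\Theta\big(\varrho_n^2\,\bar\Phi(\varrho_n)^3\big)=\Theta\big(n^{-3}\sqrt{\log n}\big).
\]
Since $A$ and $B$ are independent, $\mathbb EX$ has order $\log n$, which is (S2).

The term $\varrho\nu$ only adds constants to the columns of $A$, and likewise to the rows of $B$. So special subgames are good. All their payoffs are at least $(1-O(\alpha))\sqrt{(2/3)\log n}$, which gives (S1). Finally, $y^*$ is proportional to $\nu$. An outside row therefore earns at least the equilibrium payoff with probability $\bar\Phi(\varrho)\le\bar\Phi(\varrho_n)$, and the same holds for an outside column. As $2n\bar\Phi(\varrho_n)\to0$, (S3) follows.
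\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(b)]
Choose three actions for each of Players 1 and 2, and one action for every other player. This face of the strategy space is invariant. On it the dynamics is MWU or OMWU in a $3\times3$ game. If that game is good, the entropy is positive for all step-sizes by Theorem~\ref{thm:main}(a).

A good game can be scaled and translated so that its nine payoff pairs lie in any given non-empty open subset of $\rr^2$. Good games form an open set, so each such face is good with a fixed positive probability. There are $\lfloor n/3\rfloor^2n^{N-2}$ such faces with pairwise disjoint sets of pure profiles. They are independent, so the probability that none is good is at most $\exp(-c_0n^N)$.
\end{proof}

\end{document}
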